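\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Gc}{\widetilde G}
\newcommand{\jj}{\mathbf j}
\newcommand{\h}{\mathfrak h}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Spin and Statistics Relation\\[6pt]
on Spacetimes with Rotation Symmetry}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract:}
Guido, Longo, Roberts and Verch proved that spin and statistics phase agree
for covariant superselection sectors on a globally hyperbolic spacetime with
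rotation symmetry, provided the modular conjugations of wedges act
geometrically. We give a shorter proof under the same hypotheses, with compact
Cauchy surfaces and braid statistics included. It uses the modular theory of
one wedge. A positive quadratic form is evaluated on two charged fields turned
through a right angle. The two values are the same number multiplied,
respectively, by the spin and by the statistics parameter.}

\begin{center}{\large\bf Table of Contents}\end{center}
\begin{tabular}{l}
1. Introduction\\
2. Charged Sectors in the Presence of Rotations\\
3. The Spin and Statistics Relation
\end{tabular}

\section{Introduction}

The spin of a charge records its response to a full rotation. Its statistics
records what happens when two copies of it are exchanged. In algebraic quantum
field theory both are determined by a representation of the local observables
\cite{DHR}, so the question whether they agree still makes sense on a curved
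spacetime that admits rotations.

There one has in general no translations and no spectrum condition. Guido,
Longo, Roberts and Verch showed that the geometric action of modular
conjugations can take their place \cite[Theorem 5.11]{GLRV}. The aim of this
paper is a simple proof of their theorem.

\subsection{Modular Theory, Spin and Statistics}

Given a field algebra with Bose--Fermi commutation relations, modular theory
leads quickly to the spin and statistics relation \cite{GL95,Kuc}. The
hypotheses of \cite{GLRV} do not supply such an algebra, since they allow
braid statistics and compact Cauchy surfaces.

The proof in \cite{GLRV} adapts the method of Guido and Longo for the circle
\cite{GL96} and of Longo for topological charges \cite{Lo97a}. One first
constructs the conjugate sector. One then compares the standard
implementations $V_1$, $V_2$ of the sector on two orthogonal wedges and
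identifies the statistics parameter with $V_1^*V_2^*V_1V_2$. The sign is fixed
by a positivity property of two intertwiners into a fourfold product of
sectors.

For nets on the circle, Gui \cite{Gui} later deduced the relation from a PCT
theorem for categorical extensions, which rests on Borchers' theorem and on
non-local extensions of the net. Recent work identifying the full rotation with
a categorical balance \cite{MS} appeals to \cite{GL96} for its relation to the
statistics phase. A version of the theorem without rotations is posed as a
problem in \cite{CRV}; we do not address it.

\subsection{Description of Contents}

Section 2 states the hypotheses and definitions. Section 3 proves the theorem.
Let $\Omega$ be the vacuum, $\xi$ the vector representing the vacuum state
composed with the left inverse on one wedge algebra, and $\Delta$ their
relative modular operator. If $U_{-\pi/2}$ is the rotation by $-\pi/2$ in the
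charged sector, we show that the statistics parameter $\lambda$ and the spin
$s$ satisfy
\begin{equation}\label{formula}
\lambda=s\;\frac{\|\Delta^{1/4}U_{-\pi/2}\,\xi\|^2}
                {\|\Delta^{1/4}U_{-\pi/2}\,\Omega\|^2}\,.
\end{equation}
The proof needs no theory of conjugate sectors, no second standard
implementation and no product of more than two sectors.

Several ingredients are taken from earlier work. The standard implementation,
its promotion to a global intertwiner and the use of a quarter turn come from
\cite{GL96}. The removal of a phase by viewing it as a local character comes
from \cite{Lo97a,GLRV}. Relative modular operators of charged sectors are
studied in \cite{Lo97b,Gui}. What is new, to our knowledge, is the identity
\eqref{formula} and the direct route to it.

The appendix to Section 3 proves two facts of general superselection theory on
which the earlier proof also relies, so that no lemma of \cite{GLRV} has to be
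quoted.

\section{Charged Sectors in the Presence of Rotations}

The assumptions below are the part of those in \cite[Section 5]{GLRV} that we
use. They carry the same labels.

\subsection{Assumptions on the Geometry}

Let $M$ be a connected globally hyperbolic spacetime of dimension at least two.
We write $\perp$ for causal disjointness and $X^\perp$ for the open causal
complement of $X\subset M$. A {\it diamond} is a regular diamond in the sense
of \cite{GLRV}. All that matters here is that diamonds are relatively compact,
have non-empty causal complements, form a base of the topology and are permuted
by the symmetries.

Let $G$ be a connected Lie group of spacetime symmetries, with Lie algebra
$\mathfrak g$ and universal covering group $\Gc$. Let $\jj$ be a time-reversing
reflection normalizing $G$, and let $g\mapsto\bar g$ be the lift of
$g\mapsto\jj g\jj$ to $\Gc$. We are given an open set $W\subset M$ and an
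element $\h\in\mathfrak g$. With $R(t):=\exp(t\h)\in\Gc$ and $W_t:=R(t)W$, we
assume:
\begin{itemize}
\item[(a)] $\jj W=W^\perp$.
\item[(b)] $R(2\pi)$ projects to the identity of $G$, \
 $\overline{R(t)}=R(-t)$, \ $W_\pi=W^\perp$, \ and
 $\bigcap_{0\le t\le\pi/2}W_t\neq\emptyset$.
\item[(c)] $\h\in[\mathfrak g,\mathfrak g]$.
\end{itemize}
The sets $gW$, $g\in G$, are called {\it wedges}. Note that
$W_t^\perp=W_{t\pm\pi}$ and $\jj W_t=W_{\pi-t}$.

\subsection{Assumptions on the Net}

Let $D\mapsto\cA(D)$ be a net of von Neumann algebras on a Hilbert space $\cH$,
indexed by diamonds. For an open set $X$, the algebra $\cA(X)$ is generated by
the $\cA(D)$ with $D\subset X$. We put $\cN:=\cA(W)$.

A {\it representation} $\sigma$ is a family of normal representations
$\sigma_D$ of the $\cA(D)$, compatible with inclusions. We always require the
{\it selection criterion}: for each diamond $a$ there is a unitary $w_a$ with
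$\sigma_D=\Ad w_a$ for all $D\perp a$. If $\sigma$ acts on $\cH$ and one can
take $w_a=1$, then $\sigma$ is {\it localized} in $a$. Whenever
$X^\perp\ne\emptyset$, choosing $a\subset X^\perp$ shows that $\sigma$ has a
unique normal extension $\sigma_X$ to $\cA(X)$. We assume:
\begin{itemize}
\item[(II)] {\it Additivity:} $\cA(D)\subset\bigvee_i\cA(D_i)$ if the diamonds
 $D_i$ cover $D$.
\item[(III)] {\it Haag duality:} $\cA(D)'=\cA(D^\perp)$ for each diamond $D$.
\item[(VI)] {\it Reeh--Schlieder property:} A unit vector $\Omega$ is cyclic
 for the wedge algebras. Its vector state is denoted by $\omega$.
\item[(VII)] {\it Geometric modular conjugation:} If $J$ is the modular
 conjugation of $(\cN,\Omega)$ and $j:=\Ad J$, then $j(\cA(D))=\cA(\jj D)$.
\item[(VIII)] {\it Covariance:} A unitary representation $U$ of $G$ fixes
 $\Omega$ and satisfies $JU(g)J=U(\bar g)$, and $\alpha_g:=\Ad U(g)$ maps
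 $\cA(D)$ onto $\cA(gD)$.
\item[(IX)] {\it Local and global intertwiners:} An operator that intertwines
 two representations on $\cA(W)$ and on $\cA(W^\perp)$ intertwines them on
 every $\cA(D)$.\footnote{In \cite{GLRV} this is postulated for
 self-intertwiners of a representation localized in $W$. The form for two
 representations, also recorded there, is that postulate applied to their
 direct sum. Direct sums exist by the standing Property B of that paper.}
\end{itemize}

By (VII) and (VIII), $\cA(X)'=\cA(X^\perp)$ for every wedge $X$. Moreover,
every representation is local:
\begin{equation}\label{local}
[\sigma(\cA(D_1)),\sigma(\cA(D_2))]=0\qquad\text{if }D_1\perp D_2 .
\end{equation}
Indeed, by (II) we may replace $D_1$ by small diamonds $D\subset D_1$ for which
there is a diamond $a\subset D_1$ with $a\perp D$, and then $\sigma=\Ad w_a$ on
both algebras. Consequently, if $\sigma$ is localized in a diamond inside a
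wedge $X$, then $\sigma_X$ is an endomorphism of $\cA(X)$.

\subsection{Charged Fields, Spin and Statistics}

By (b) and the compactness of $[0,\pi/2]$, there is a diamond $\cO$ whose
closure lies in $W_t$ for all $0\le t\le\pi/2$. Fix an irreducible covariant
sector and a representative $\rho$ localized in $\cO$. Covariance means that
there is a unitary representation $U_\rho$ of $\Gc$ with
$\Ad U_\rho(g)\circ\rho_D=\rho_{gD}\circ\alpha_g$. By irreducibility
$U_\rho(R(2\pi))$ is a scalar $s$, the {\it spin}. On $\cN$ we write $\rho$ for
$\rho_W$. Irreducibility and (IX) give
\begin{equation}\label{irr}
\rho(\cN)'\cap\cN=\mathbb C1 .
\end{equation}

The {\it charged fields} localized in a wedge or diamond $X$ are the elements
of
\[
\cF(X):=\{\psi\in B(\cH):\ \psi A=\rho_{X^\perp}(A)\psi
 \ \text{ for all }A\in\cA(X^\perp)\}.
\]
The group $\Gc$ acts on $B(\cH)$ by $\beta_g\psi:=U_\rho(g)\psi U(g)^*$. We
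have $1\in\cF(\cO)$ and
\begin{equation}\label{fields}
\beta_g\cF(X)=\cF(gX),\qquad \cF(X)=\cA(X)\quad\text{if }X\supset\cO .
\end{equation}

Choose unitary fields $u^*$ and $v$ localized in
$R(-\pi/2)\cO\subset W\cap W_{-\pi/2}$ and in
$R(\pi/2)\cO\subset W_{\pi/2}\cap W_\pi$, respectively. Then
\begin{equation}\label{uv}
u\in\cN,\qquad v\in\cA(W_{\pi/2}),\qquad
\rho_W=\Ad v,\qquad \rho_{W_{\pi/2}}=\Ad u^* .
\end{equation}
The unitary $u$ moves the charge from $\cO$ to a causally disjoint diamond, so
\[
\eps:=u^*\rho(u)
\]
is the usual {\it statistics operator} \cite{DHR}. In two dimensions, moving
the charge to the other side gives $\eps^*$ instead, and the choice of side has
to be tied to the sense of rotation. We follow the convention of \cite{GL96}.

A {\it left inverse} of $\rho$ is a compatible family $\phi$ of unital positive
maps of the algebras of the regions containing $\cO$ (diamonds, wedges and
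causal complements of diamonds), such that $\phi(A\rho(B))=\phi(A)B$. As $\eps$
commutes with $\rho^2(\cN)$, \eqref{irr} shows that $\phi(\eps)$ is a scalar
$\lambda$, the {\it statistics parameter}. The sector has {\it finite
statistics} if there is a left inverse with $\lambda\ne0$. Its {\it statistics
phase} is then $\kappa:=\lambda/|\lambda|$.

We use finite statistics only through the following consequence
(Proposition \ref{index}):
\begin{equation}\label{PP}
\phi\text{ is normal on }\cN,\quad\text{and}\quad
A\le C\rho(\phi(A))\ \text{ for some }C>0\text{ and all }A\in\cN_+ .
\end{equation}
This says that $\rho(\cN)\subset\cN$ has finite index. The proof therefore
applies equally if finite index on the wedge is taken as the definition.

\section{The Spin and Statistics Relation}

\begin{Thm}\label{main}
Under the assumptions of Section 2, every irreducible $\Gc$-covariant sector
with finite statistics satisfies $s=\kappa$.
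\end{Thm}

\subsection{Proof of the Relation}

Scalar products are linear in the second entry. For $\psi,\chi\in B(\cH)$ we
put $(\psi,\chi):=\langle\psi\Omega,\chi\Omega\rangle$. This form is invariant
under every $\beta_g$.

By \eqref{PP}, the state $\omega\circ\phi$ of $\cN$ is faithful and normal. We
recall two facts of modular theory \cite[Chapters VIII, IX]{Tak}.
\begin{itemize}
\item A faithful normal state has a unique representing vector $\xi$ in the
 natural cone of $(\cN,\Omega)$. This vector is cyclic and separating with
 modular conjugation $J$, and $JA^*\xi=\Delta^{1/2}A\Omega$ for $A\in\cN$,
 where the relative modular operator $\Delta$ is positive and injective.
\item (Takesaki) If a conditional expectation onto a von Neumann subalgebra
 $\cN_0$ preserves the state of $\xi$, then $J$ restricts on
 $\overline{\cN_0\xi}$ to the modular conjugation of $(\cN_0,\xi)$.
\end{itemize}
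Let $\xi$ represent $\omega\circ\phi$. Define an isometry $V$ and a linear map
$T$ by
\[
VA\Omega:=\rho(A)\xi\quad(A\in\cN),\qquad\qquad
T\psi:=j(\psi^*)V\quad(\psi\in B(\cH)).
\]
Thus $T1=V$ and $V\Omega=\xi$. The first fact gives the positivity on which the
proof rests:
\begin{equation}\label{pos}
(\psi,T\psi)=\langle\psi\Omega,\Delta^{1/2}\psi\Omega\rangle>0,
\qquad 0\ne\psi\in\cN .
\end{equation}

\begin{Lemma}\label{unique}
The bounded operators $S$ satisfying
\begin{equation}\label{bimod}
SA=\rho(A)S,\qquad Sj(A)=j(\rho(A))S,\qquad A\in\cN,
\end{equation}
are precisely the scalar multiples of $V$.
\end{Lemma}

\begin{proof}
The first relation holds for $V$ by construction. The conditional expectation
$\rho\circ\phi$ preserves the state of $\xi$, so Takesaki's theorem gives
$VJ=JV$, and the second relation follows.

If $S$ satisfies \eqref{bimod}, then $S^*S\in\cN'$. By \eqref{PP}, for
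$A\in\cN_+$,
\[
\langle S\Omega,AS\Omega\rangle
\le C\langle S\Omega,S\phi(A)\Omega\rangle
\le C\|S\|^2\langle\xi,A\xi\rangle .
\]
Hence $A\xi\mapsto AS\Omega$ extends to a bounded operator $j(B)$ with
$B\in\cN$, and $S=j(B)V$. The second relation, applied to $\Omega$, now reads
$j([B,\rho(A)])\xi=0$. So $B$ is a scalar by \eqref{irr}.
\end{proof}

Let $Q:=\beta_{R(-\pi/2)}$ be the backward quarter turn of fields. Then
$Q^{-4}=s$.

\begin{Lemma}\label{turn}
We have $V\in\cF(W_{\pi/2})\cap\cF(W_\pi)$, and $T\psi=QTQ\psi$ for all
$\psi\in\cN$.
\end{Lemma}

\begin{proof}
The representation $\bar\rho:=j\circ\rho\circ j$ is localized in $\jj\cO$. Form
the composite representation $\rho\bar\rho$ (Proposition \ref{product}). It
equals $\rho$ on $\cN$ and $\bar\rho$ on $\cN'$. By \eqref{bimod} and (IX), $V$
intertwines the identity representation and $\rho\bar\rho$ globally. This means
that, for every wedge $X\supset\jj\cO$,
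\begin{equation}\label{global}
V\in\cF(X),\qquad VB=\rho_X(\bar\rho_X(B))V,\quad B\in\cA(X).
\end{equation}
Since $\jj\cO\subset W_{\pi/2}\cap W_\pi$, the first assertion follows.

The set $\cU:=\{g\in\Gc: g\cO\subset W,\ \bar g^{-1}\cO\subset W\}$ is a
neighbourhood of the identity and contains $R(-t)$ for $0\le t\le\pi/2$. We
claim that for each $g\in\cU$ there is a phase $c(g)$ with
\begin{equation}\label{cov}
\beta_{\bar g}T\psi=c(g)\,T\beta_g\psi,\qquad\psi\in\cN .
\end{equation}
The unitary $z:=\beta_g1$ lies in $\cN$ by \eqref{fields}. Use \eqref{global}
with $X=\bar g^{-1}W^\perp$ and $B=j(\alpha_g^{-1}A)$, where $A\in\cN$. The
covariance of $\rho$ gives
$\alpha_{\bar g}(\bar\rho_X(B))=j(z^*\rho(A)z)$, and $\rho_{W^\perp}$ is the
identity. Applying $\beta_{\bar g}$ to \eqref{global} therefore yields
\[
(\beta_{\bar g}V)A=\rho(A)\,\beta_{\bar g}V,\qquad
(\beta_{\bar g}V)j(A)=j(z^*\rho(A)z)\,\beta_{\bar g}V .
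\]
So the isometry $j(z)\beta_{\bar g}V$ satisfies \eqref{bimod}, and Lemma
\ref{unique} gives $\beta_{\bar g}V=c(g)j(z^*)V$. The unitary
$\beta_{\bar g^{-1}}1=U_\rho(\bar g)^*U(\bar g)$ also lies in $\cN$, so
$\Ad U_\rho(\bar g)=\alpha_{\bar g}$ on $\cN'$. Hence, for $\psi\in\cN$,
\[
\beta_{\bar g}T\psi=j(\alpha_g\psi^*)\,\beta_{\bar g}V
=c(g)\,j\big((z\,\alpha_g\psi)^*\big)V=c(g)\,T\beta_g\psi ,
\]
which is \eqref{cov}.

Taking $\psi=\beta_h1$ in \eqref{cov} shows that $c(gh)=c(g)c(h)$ whenever
$g,h,gh\in\cU$. A local homomorphism of a simply connected group, continuous or
not, agrees near the identity with a homomorphism \cite[II.VII]{Che}. By (c),
the $R(t)$ lie in the commutator subgroup of $\Gc$ \cite[XII.3]{Hoch}. Thus
$c(R(-t))=1$ for small $t$, and $c(R(-\pi/2))=c(R(-\pi/2n))^n=1$ for large $n$.
For $g=R(-\pi/2)$, equation \eqref{cov} now says $Q^{-1}T\psi=TQ\psi$.
\end{proof}

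\begin{Lemma}\label{stat}
If $\chi\in\cF(W)\cap\cF(W_{-\pi/2})$, then $\phi(\chi)=\lambda\chi$.
\end{Lemma}

\begin{proof}
By \eqref{uv}, $u\chi\in\cN$ commutes with $\cA(W_{\pi/2})$, in particular with
$v$. So $\rho(u\chi)=u\chi$, that is, $\chi=\eps\rho(\chi)$. Now apply $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both $1$ and $V$ lie in $\cF(W_{\pi/2})$, so $Q1$ and $QV$ are non-zero
elements of $\cN$. Likewise $\chi:=Q^2V$ lies in $\cF(W)\cap\cF(W_{-\pi/2})$.
By Lemmas \ref{turn} and \ref{stat},
\begin{align*}
(Q1,TQ1)&=(Q1,Q^{-1}V)=(1,Q^{-4}\chi)=s\,\omega(\chi),\\[2pt]
(QV,TQV)&=(QV,QT\chi)=\langle\xi,J\chi^*\xi\rangle
 =\langle\xi,\chi\xi\rangle=\omega(\phi(\chi))=\lambda\,\omega(\chi).
\end{align*}
By \eqref{pos}, both left-hand sides are strictly positive. Hence
$\lambda/s>0$, which means $\kappa=s$. Dividing the second line by the first
gives \eqref{formula}.
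\end{proof}

\noindent{\bf Remarks on Two Variants}\\[4pt]
(i) The argument applies unchanged to a M\"obius covariant net on $S^1$, with
intervals for diamonds and a half circle for $W$. If the net is strongly
additive, (IX) is automatic. This is the case to which \cite[Theorem 4.5]{GLRV}
reduces the relation for charges localized on a bifurcate Killing horizon.

\smallskip\noindent
(ii) In \cite{GLRV} there is also a variant with (c) replaced by a condition
(c$'$). It provides an involution $r$ that commutes with $\jj$ and satisfies
$rW=W^\perp$ and $rR(t)r=R(-t)$. The spin is then defined with a $U_\rho$ that
extends to the group generated by $\Gc$ and $r$. We do not reprove that such an
extension exists. Given one, only the last paragraph of the proof of Lemma
\ref{turn} changes. The element $k:=R(\pi)r$ preserves $W$, so $k$ and
$kR(t)=R(-t)k$ lie in $\cU$ for small $t$. Multiplicativity gives
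$c(R(t))=c(R(-t))$, whence $c(R(2t))=1$.

\subsection{Appendix to Section 3}

The first proposition belongs to the index--statistics theorem
\cite{DHR,Lo89}.

\begin{Prop}\label{index}
A left inverse with $\lambda\neq0$ satisfies \eqref{PP} with
$C=|\lambda|^{-2}$.
\end{Prop}

\begin{proof}
We work in the algebra of $(R(\pi)\cO)^\perp$, which contains $\cN$ and $v$. By
\eqref{uv}, $\eps^*=vu^*v^*u=v\rho(v^*)$, so $\phi(v)=\bar\lambda v$. For
$A\in\cN$ it follows that $\phi(vA)=\phi(\rho(A)v)=\bar\lambda Av$. The Schwarz
inequality for $\phi$ gives
\[
\phi(A^*A)\ge|\lambda|^2v^*A^*Av .
\]
Conjugating by $v$ yields the inequality in \eqref{PP}. The right-hand side is
normal in $A^*A$, so the inequality persists when $\phi|_{\cN}$ is replaced by
its normal part $\phi_n$ \cite[III.2]{Tak}. Thus
$|\lambda|^2A\le\rho(\phi_n(A))$ for $A\in\cN_+$. Applying $\phi$ gives
$|\lambda|^2\phi\le\phi_n$, so $\phi$ is normal.
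\end{proof}

The second proposition says that charges can be composed. If the diamonds are
directed under inclusion, this is just composition of endomorphisms of the
quasilocal algebra. In general we transport along curves, as is customary in
net cohomology \cite{GLRV,Ruz}.

\begin{Prop}\label{product}
Let $\sigma$ be localized in a diamond $a_0$. There is a representation
$\rho\sigma$, satisfying the selection criterion, which for every wedge
$X\supset a_0$ equals $\rho_X\circ\sigma_X$ on $\cA(X)$ and $\rho$ on
$\cA(X^\perp)$.
\end{Prop}

\begin{proof}
Choose unitaries $w_a$ for $\sigma$ as in the selection criterion, with
$w_{a_0}=1$. Then $w_a^*w_b$ commutes with $\cA(D)$ if $a,b\perp D$. By (III),
it lies in $\cA(D)$ if $a,b\subset D$. For $x\in a\cap b$ put
\[
Z_{ab}(x):=\rho_a(w_a^*w_e)\,\rho_b(w_e^*w_b),
\]
where $e$ is a diamond with $x\in e\subset a\cap b$. Shrinking $e$ does not
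change this unitary. So the $Z_{ab}$ are well defined and locally constant, and
$Z_{ab}Z_{bd}=Z_{ad}$. They are the transition functions of a flat bundle.

For a curve $\gamma$ from a point of $a$ to a point of $b$, let
$Z_{ab}(\gamma)$ be the product of the transition functions along a chain of
diamonds covering $\gamma$. For given $a$ and $b$ it depends only on the
homotopy class of $\gamma$. If $a$, $b$ and $\gamma$ lie in a diamond or wedge
$Y$, the product telescopes:
\begin{equation}\label{tele}
Z_{ab}(\gamma)=\rho_Y(w_a^*w_b).
\end{equation}

We show that $Z_{ab}(\gamma)$ commutes with $\rho(\cA(D))$ whenever
$a,b\perp D$. Fix $x\in D$. Foliate $M$ by acausal Cauchy surfaces and let
$\Sigma$ be the leaf through $x$, so that
$\Sigma\setminus\{x\}\subset x^\perp$. A point $p\in x^\perp$ stays in
$x^\perp$ as it slides to $\Sigma$ along the timelike lines of the foliation,
since otherwise $p$ would be causally related to $x$. We may therefore deform
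$\gamma$, with fixed ends, into $x^\perp\cup\{x\}$.

Cut the new curve into arcs lying alternately in $x^\perp$ and in $D$, the
first and last in $x^\perp$. Cover the arcs in $x^\perp$ by $a$, $b$ and
finitely many diamonds with closure in $x^\perp$, taking those at the cut
points inside $D$. All these diamonds are causally disjoint from some diamond
$D_x$ with $x\in D_x\subset D$. The contribution of each arc commutes with
$\rho(\cA(D_x))$, by \eqref{local} for an arc in $x^\perp$ and by \eqref{tele}
for an arc in $D$. Since $x$ was arbitrary, (II) proves the assertion.

Fix $x_0\in a_0$ and define
\[
(\rho\sigma)_D:=\Ad Z_{a_0b}(\gamma)\circ\rho_D,
\]
where $b\perp D$ and $\gamma$ runs from $x_0$ to a point of $b$. By the
assertion, the choice of $b$ and $\gamma$ is immaterial. Keeping them fixed
while $D\perp b$ varies shows that this family is compatible with inclusions
and satisfies the selection criterion.

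Finally, let $X\supset a_0$ be a wedge. For $D\subset X^\perp$, the constant
curve gives $(\rho\sigma)_D=\rho_D$. Given $x\in X$, join $x_0$ within $X$ to a
point $y\perp x$. (If $x$ lies in another connected component of $X$, take
$y=x_0$; a causal complement contains every causal curve between two of its
points.) For small diamonds $D\ni x$ and $b\ni y$, \eqref{tele} gives
\[
(\rho\sigma)_D(A)=\rho_X(w_bAw_b^*)=\rho_X(\sigma_D(A)),\qquad A\in\cA(D).
\]
By (II) and normality, this formula extends to $\cA(X)$.
\end{proof}

\end{document}
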